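\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ini}{\operatorname{in}}

\title[Hilbert--Samuel theory for lattice homology]{Hilbert--Samuel theory for the lattice homology of integrally closed ideals}
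\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Schefler categorified the colength of an integrally closed ideal by a bigraded module, its lattice homology, and asked what becomes of the Hilbert--Samuel polynomial in this theory.

For an ideal $I$ with $r$ Rees valuations in dimension $d$, we prove that the reduced $q$-th lattice homology of $\overline{I^n}$ has rank asymptotic to $\binom{r-1}{q}\varepsilon(I)n^{d+r-1}$, with an explicit $\varepsilon(I)>0$. We also find the limit distribution of its indecomposable summands. On a smooth surface this distribution recovers the exponents of Zariski's factorization. On a rational surface singularity we prove an exact structure theorem: the summands are indexed by the lattice points of finitely many rational polyhedra. Hence the ranks are eventually quasi-polynomials in $n$. In dimension three this fails, and $\varepsilon(I)$ is transcendental for a normal monomial ideal.

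Finally, using two ideals with the same Hilbert--Samuel function, we disprove N\'emethi's conjecture that the zeroth topological lattice homology is constant in Gorenstein deformations with constant $Z_{K,min}^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattice homology and the powers of an ideal}

Lattice homology collects the homology groups of the sublevel sets of a weight function on the cubes of $\R^r$. The inclusions between these sets make it a graded module over a polynomial ring in one variable $U$. N\'emethi introduced it for links of normal surface singularities \cite{Nlat}, and Zemke proved that this topological version is Heegaard Floer homology \cite{Ze}. The analytic version of \'Agoston and N\'emethi \cite{AN} has the geometric genus as its Euler characteristic.

N\'emethi and Schefler \cite{NS} showed that the analytic theory belongs to commutative algebra. In particular, they attach to every integrally closed ideal $I\subset\cO$ of finite colength a module $\SH_*(I)$ with Euler characteristic $\dim\cO/I$.

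A central fact about colengths is that they grow polynomially along the powers of an ideal. In \cite[\S15.2]{NS} the authors ask for the corresponding regularity of the modules $\SH_*(\overline{I^n})$, and more generally for their behaviour along a multifiltration. They also ask whether lattice homology detects the simple ideals of Zariski's theory, and whether its top degree always records the least number of valuations needed to define the ideal.

We determine the asymptotics of these modules in every dimension, and their exact form on rational surface singularities. The last two questions get positive answers for high powers. Throughout, $(\cO,\m)$ is an excellent, reduced, equidimensional local $k$-algebra of dimension $d\geq1$, with algebraically closed residue field $k$. Homology has coefficients in an arbitrary field $\F$.

\subsection{The asymptotic law}

The reduced module $\SH_{\red,q}(I)$ is a finite direct sum of \emph{towers} $\cT_{-2b}(a)=\F[U]/(U^a)$, where the generator has degree $-2b$. We call $b$ the \emph{level} of the tower and $a$ its \emph{length}.

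\begin{theorem}[= Theorem \ref{th:asym} and Corollary \ref{cor:rees}]\label{th:A}
Let $I$ be an $\m$-primary ideal with $r$ Rees valuations. There is a number $\varepsilon(I)>0$, independent of $q$ and $\F$, such that
\[
\dim\SH_{\red,q}(\overline{I^n})=\binom{r-1}{q}\,\varepsilon(I)\,n^{d+r-1}+o(n^{d+r-1}).
\]
After dividing levels by $n^d$ and lengths by $n^{d-1}$, the towers have an explicit limit distribution. In particular, for $n\gg0$ the homological dimension of $\overline{I^n}$ is $r-1$.
\end{theorem}

Thus the individual ranks exceed the Euler characteristic by a factor of order $n^{r-1}$, and they are asymptotically proportional to the Betti numbers of an $(r-1)$-dimensional torus. The constant $\varepsilon(I)$ is an integral of the smallest of the partial derivatives of two volume functions. The theorem applies to arbitrary divisorial multifiltrations.

For a complete ideal $I=\prod\mathfrak p_i^{m_i}$ on a smooth surface we compute the limit distribution. It determines the number of simple factors and the exponents $m_i$ (Corollary \ref{cor:zar}).

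\subsection{Exact regularity in dimension two and its failure in dimension three}

\begin{theorem}[= Theorem \ref{th:str} and Corollary \ref{cor:qp}]\label{th:B}
Fix a resolution $\widetilde X$ of a rational surface singularity. As $D$ runs through the effective exceptional cycles, the towers of the ideals $H^0(\cO_{\widetilde X}(-D))$ are indexed by the lattice points over $D$ in finitely many rational polyhedra. On each polyhedron the length is an affine function, and the level plus the colength is a quadratic function.

Consequently, for every integrally closed $\m$-primary ideal $I$ and every $q$, the function $n\mapsto\dim\SH_{\red,q}(I^n)$ is eventually a quasi-polynomial.
\end{theorem}

\begin{theorem}[= Theorem \ref{th:trans}]\label{th:C}
For the normal ideal $I=(x,y,z)(x^2,y,z)$ of $k[[x,y,z]]$,
\[
\lim_{n\to\infty}\frac{\dim\SH_1(I^n)}{n^4}=\frac{10-2\sqrt2-3\sqrt2\,\log(1+\sqrt2)}{96}.
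\]
This number is transcendental, so these dimensions are not eventually quasi-polynomial.
\end{theorem}

Polynomial growth for homological invariants of powers is usually derived from finite generation over the Rees algebra, as in \cite{Ko}. Theorem \ref{th:C} rules out such an explanation for lattice homology in general.

\subsection{An application to deformations of surface singularities}

N\'emethi conjectured that $\mathbb H_{top,0}$ is constant in every Gorenstein deformation with rational homology sphere links and constant $Z_{K,min}^2$ \cite[Conjecture 11.3.39]{NBook}. The conjecture is recorded as open in \cite[\S11.5]{NS}. The number $Z_{K,min}^2$ is related to the Hilbert--Samuel function of the conductor ideal \cite[\S11.4]{NS}. By Theorem \ref{th:A}, lattice homology responds to something that this function does not see, namely the number of Rees valuations. Letting that number jump produces a counterexample.

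\begin{theorem}[= Theorem \ref{th:def}]
The germs $\{z^2=x^4(x-ty)^3+y^{11}\}$ have rational homology sphere links and $Z_{K,min}^2=-12$ for all $t$. Their modules $\mathbb H_{top,0}$ for $t=0$ and $t\neq0$ are not isomorphic.
\end{theorem}

\subsection{Earlier work and methods}

The closest earlier results are in \cite{NS}. They include the computation for powers of the maximal ideal of a polynomial ring, and the determination of the homological dimension of monomial ideals in two variables. On the numerical level, Hilbert functions of divisorial multifiltrations on surfaces were studied by Cutkosky, Herzog and Reguera \cite{CHR}.

The proof of Theorem \ref{th:A} uses the semigroup method of Newton--Okounkov bodies \cite{KK,LM}. It also uses two devices from persistent homology: cutting into blocks, as in \cite{HST}, and bounding long towers by a coarse subdivision, as in \cite{CEHM}.

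For Theorem \ref{th:B} we use Laufer's computation sequences \cite{La}, in the way they are used in \cite{Nlat}, to replace the weight function by a positive definite quadratic function on a polyhedron. The main step is the Locality Lemma \ref{lem:loc}, which shows that every homology class dies within a bounded distance of the point where it is born. It is a homological counterpart of the finite test sets of convex integer programming \cite{He}, and its proof uses universal Gr\"obner bases \cite{St}.

\subsection{Structure of the article}

Section \ref{s:prel} fixes the cubical model. Section \ref{s:incr} studies the increments of the Hilbert function, and section \ref{s:asym} proves the Asymptotic Theorem. Section \ref{s:ex} contains its applications to powers of ideals. Rational surface singularities are treated in section \ref{s:rat}, and the deformation in section \ref{s:def}. Section \ref{s:q} lists what remains open.

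\section{Preliminaries}\label{s:prel}

\subsection{Weighted complexes and towers}\label{ss:tow}

A \emph{weighted complex} is a cubical complex with a real function $w$ on its cubes, such that no face has larger weight than a cube containing it. We assume that the subcomplexes $S_t=\{w\leq t\}$ are finite. For integer weights, the lattice homology is $\mathbb H_q=\bigoplus_{t\in\Z}H_q(S_t)$. The summand $H_q(S_t)$ has degree $-2t$, and $U$ is induced by $S_t\subset S_{t+1}$. Reduced homology gives $\mathbb H_{\red,q}$. The minimal weight is denoted by $m_w$.

We use the normal form of filtered complexes \cite{Ba}. A finite-dimensional chain complex, filtered by a totally ordered set, has a basis with two properties. Every step of the filtration is spanned by a subset of the basis, and the basis consists of pairs $(\partial c,c)$ and of unpaired cycles.

A pair in which $\partial c$ has dimension $q$ and enters at level $b$, while $c$ enters at level $b+a$, contributes the tower $\cT_{-2b}(a)$ to $\mathbb H_q$. If $S_t$ is acyclic for large $t$, then $\mathbb H_{\red,q}$ is the sum of these towers. We denote a tower simply by $(b,a)$.

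\subsection{The lattice homology of an ideal}\label{ss:model}

Let $v_1,\dots,v_r:\cO\to\Z_{\geq0}\cup\{\infty\}$ be discrete valuations which are positive on $\m$. For $\ell\in\Z^r$ put
\[
\cF(\ell)=\{f\in\cO: v_i(f)\geq\ell_i\text{ for all }i\},\qquad \hh(\ell)=\dim_k\cO/\cF(\ell).
\]
Write $e_J=\sum_{i\in J}e_i$, and let $(\ell,J)$ be the cube with extreme vertices $\ell$ and $\ell+e_J$. For $D\in\Z_{\geq0}^r$ define
\begin{equation}\label{eq:w}
w_D(\ell,J)=\hh(\ell+e_J)+\hh(D-\ell)-\hh(D).
\end{equation}

The definition in \cite[\S5.3]{NS} uses the doubled valuations $2v_i$ and gives each cube the largest weight of its vertices. There the lattice point $2\ell+e_J$ has exactly the weight \eqref{eq:w}. So the complex of \cite{NS}, scaled by $1/2$, is a subdivision of ours with the same sublevel sets. We need the following facts from \cite[sections 4 and 5]{NS}.

\begin{theorem}[N\'emethi--Schefler]\label{th:NS}
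The lattice homology of $w_D$ is the same on $\R^r$ as on the rectangle $R(0,D)=\{0\leq x\leq D\}$. It depends only on the algebra $\cO/\cF(D)$, and is denoted by $\SH_*(\cF(D))$. It vanishes in degrees $q\geq r$, and
\[
-m_w+\sum_q(-1)^q\dim\SH_{\red,q}(\cF(D))=\hh(D).
\]
\end{theorem}

The \emph{homological dimension} of a proper ideal is the largest degree in which its integral lattice homology is nonzero.

\section{The increments of a divisorial Hilbert function}\label{s:incr}

\subsection{Divisorial valuations}

\begin{define}
A valuation of $\cO$ is \emph{divisorial} if it is positive on $\m$ and comes from a valuation of $\operatorname{Frac}(\cO/\mathfrak p)$, for a minimal prime $\mathfrak p$, with value group $\Z$ and residue field finitely generated of transcendence degree $d-1$ over $k$.

A vector $D\in\Z^r_{>0}$ is \emph{irredundant} for $v_1,\dots,v_r$ if for every $i$ there are $f\in\cO$ and $m\geq1$ with $v_i(f)<mD_i$ and $v_j(f)\geq mD_j$ for all $j\neq i$.
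\end{define}

The Rees valuations of an $\m$-primary ideal $I$ are the orders of vanishing along the exceptional components of its normalized blow-up, so they are divisorial. For $D=(v_i(I))_i$ one has $\overline{I^n}=\cF(nD)$, and $D$ is irredundant \cite[Chapter 10]{SH}.

\subsection{Convergence of the increments}

\begin{prop}\label{prop:incr}
Let $v_1,\dots,v_r$ be divisorial. There are a closed set $\mathcal N\subset\R^r$ of measure zero and continuous functions $\Delta_i\geq0$ on $\R^r\setminus\mathcal N$ with the following properties.
\begin{enumerate}
\item[(a)] $0\leq\hh(\ell+e_i)-\hh(\ell)\leq C(1+|\ell|)^{d-1}$ for some constant $C$.
\item[(b)] If $\ell_n/n\to x\notin\mathcal N$, then $n^{1-d}\big(\hh(\ell_n+e_i)-\hh(\ell_n)\big)\to\Delta_i(x)$.
\item[(c)] The functions $n^{-d}\hh(\lceil nx\rceil)$ converge locally uniformly to a locally Lipschitz function $\vol$, homogeneous of degree $d$, with $\partial_i\vol=\Delta_i$ almost everywhere. The function $\vol^{1/d}$ is subadditive on $\R^r_{\geq0}$.
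\item[(d)] If $D$ is irredundant, then $D/2\notin\mathcal N$ and $\Delta_i(D/2)>0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix $i$ and put $g(j)=\dim\{v_i\geq j\}/\{v_i>j\}$. The increment is at most $g(\ell_i)$. Choose $f_0$ with $0<c=v_i(f_0)<\infty$. Multiplication by $f_0$ gives $g(j)\leq g(j+c)$. Hence
\[
(j+1)g(j)\leq\dim\cO/\m^{j+jc+1}=O(j^d).
\]

(b) The residue field of $v_i$ is the function field of a variety of dimension $d-1$. A flag at a smooth point gives it a valuation $\nu_0$ with value group $\Z^{d-1}$ and residue field $k$. Choose a uniformizer $u$ of $v_i$, and let $\nu(f)$ be the $\nu_0$-value of the residue of $f/u^{v_i(f)}$. Consider the semigroup
\[
\Sigma=\{(\ell,\nu(f)): f\in\cF(\ell),\ v_i(f)=\ell_i\}\subset\Z^r\times\Z^{d-1}.
\]
The space $\cF(\ell)/\cF(\ell+e_i)$ embeds in the residue field of $v_i$. Its dimension is therefore the cardinality of the fibre $\Sigma_\ell$.

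The semigroup $\Sigma$ contains $(-e_j,0)$ for $j\neq i$, and $(v_i(f)e_i,\nu(f))$ whenever $v_i(f)<\infty$. Since $(v_i,\nu)$ maps the multiplicative group of the fraction field onto $\Z^d$, it follows that $\Sigma$ generates $\Z^{r+d-1}$ as a group.

Let $K$ be the closed convex cone spanned by $\Sigma$, and let $K^{(i)}$ be the closure of its projection to $\R^r$. Put $\mathcal N=\bigcup_i\partial K^{(i)}$, and let $\Delta_i(x)$ be the volume of the fibre $K_x$. If $x\notin K^{(i)}$, then both sides of (b) eventually vanish.

Let $x$ be an interior point of $K^{(i)}$. Then $K_x$ has nonempty interior, and this interior lies in the interior of $K$. By Khovanskii's theorem, a finitely generated semigroup which generates the lattice contains all lattice points in a translate of its cone (see \cite{KK}). We apply this to finitely generated subsemigroups of $\Sigma$. For every compact subset $B$ of the interior of $K$, it shows that all lattice points of $nB$ lie in $\Sigma$ when $n$ is large. Hence
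\[
\liminf n^{1-d}\,\#\Sigma_{\ell_n}\geq\Delta_i(x)>0.
\]
By (a) the volume of $K_x$ is finite, so $K_x$ is bounded. Thus $K$ meets $0\times\R^{d-1}$ only in the origin, and the fibres near $x$ lie in any given neighbourhood of $K_x$. This gives the opposite inequality for the upper limit. The convergence holds for every sequence $\ell_n$ with $\ell_n/n\to x$. So it is locally uniform outside $\mathcal N$, and $\Delta_i$ is continuous there.

(c) Extend $\hh$ multilinearly to the cubes. By (a), the functions $n^{-d}\hh(nx)$ are uniformly Lipschitz on compact sets, and they vanish at $0$. By (b), every subsequential limit has the weak partial derivatives $\Delta_i$. Hence the limit exists, and it is homogeneous. Subadditivity follows from $\cF(\ell)\cF(\ell')\subset\cF(\ell+\ell')$ and the Minkowski inequality for filtrations,
\[
e(\{I_nJ_n\})^{1/d}\leq e(\{I_n\})^{1/d}+e(\{J_n\})^{1/d},
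\]
where $e(\{I_n\})=d!\lim n^{-d}\dim\cO/I_n$ \cite[Theorem 6.3]{CSS}.

(d) For $r=1$, the cone $K^{(1)}$ contains $v_1(f_0)>0$. For $r\geq2$ take $f$ and $m$ from the definition of irredundancy. Then $f\in\m$, so $t=v_i(f)/D_i$ satisfies $0<t<m$. The cone $K^{(i)}$ contains the vectors $-e_j$ for $j\neq i$, and the vector $p$ with $p_i=v_i(f)$ and $p_j=mD_j$. These vectors form a basis, and
\[
tD=p+\sum_{j\neq i}(m-t)D_j(-e_j).
\]
So the open ray through $D$ lies in the interior of $K^{(i)}$, where $\Delta_i>0$.
\end{proof}

\section{The Asymptotic Theorem}\label{s:asym}

\subsection{The statement}

Let $v_1,\dots,v_r$ be divisorial, let $D\in\R^r_{>0}$, and let $D_n$ be lattice points with $D_n/n\to D$. On $R(0,D)$ define
\[
\omega(x)=\vol(x)+\vol(D-x)-\vol(D),\qquad
\lambda(x)=\min_{1\leq i\leq r}\min\{\Delta_i(x),\Delta_i(D-x)\}.
\]
The function $\lambda$ is bounded, and it is defined and continuous outside $\mathcal N'=\mathcal N\cup(D-\mathcal N)$. We record the towers $(b,a)$ of $\SH_{\red,q}(\cF(D_n))$ in the measure
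\[
\mu_{q,n}=n^{-(d+r-1)}\sum_{(b,a)}a\cdot\delta_{(b/n^d,\ a/n^{d-1})}
\]
on $\R\times[0,\infty)$. It determines the graded module.

\begin{theorem}[Asymptotic Theorem]\label{th:asym}
For every bounded continuous function $\phi$,
\[
\lim_{n\to\infty}\int\phi\,d\mu_{q,n}=\binom{r-1}{q}\int_{R(0,D)}\phi(\omega(x),\lambda(x))\,\lambda(x)\,dx.
\]
In particular, with $\varepsilon(D)=\int_{R(0,D)}\lambda\,dx$,
\[
\lim_{n\to\infty}\frac{\dim\SH_{\red,q}(\cF(D_n))}{n^{d+r-1}}=\binom{r-1}{q}\varepsilon(D).
\]
If $D$ is irredundant, then $\varepsilon(D)>0$. Moreover, $n^{-d}m_w\to(2^{1-d}-1)\vol(D)$.
\end{theorem}

Positivity follows from Proposition \ref{prop:incr}(d). By part (c), $n^{-d}m_w$ tends to $\min\omega$. Subadditivity of $\vol^{1/d}$ gives $\vol(x)+\vol(D-x)\geq2^{1-d}\vol(D)$, with equality at $D/2$. This proves the last claim.

The rest of the section proves the convergence of the measures. We work on $R(0,D_n)$ with the weight $w=w_{D_n}$.

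\subsection{Long towers}

There are $O(n^r)$ towers, and their levels and lengths are $O(n^d)$.

\begin{lemma}\label{lem:long}
The sum of the lengths of all towers is $O(n^{d+r-1})$. For $r\geq2$ the sequence $(\mu_{q,n})_n$ is tight.
\end{lemma}

\begin{proof}
For $r=1$ the sum is $\hh(D_n)+m_w$, by Theorem \ref{th:NS}. Let $r\geq2$ and $1\leq M\leq n$. Divide the rectangle by a lattice grid into $O((n/M)^r)$ coarse cells with sides at most $M$. Give each coarse cell the largest weight of a cube in it, and denote the new sublevel sets by $S'_t$.

By Proposition \ref{prop:incr}(a) we have $S_t\subset S'_{t+\eta}\subset S_{t+\eta}$, with $\eta=CMn^{d-1}$ for a suitable constant $C$. So $U^\eta\SH_*$ is a subquotient of the lattice homology of the coarse complex, and it is generated by $O((n/M)^r)$ elements. This bounds the number of towers of length greater than $\eta$.

Apply this bound to $M,2M,4M,\dots$. The towers of length greater than $CMn^{d-1}$ then have total length $O(M^{1-r}n^{d+r-1})$. Both assertions follow.
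\end{proof}

\subsection{Decomposition into blocks}

Fix a bounded Lipschitz function $\psi$ on $\R$ and a number $\sigma>0$. Put $s=\sigma n^{d-1}$. For a finite weighted complex $Y$ define
\[
\Phi_q(Y,w)=\int_\R\psi(t/n^d)\,\dim H_q(S_t,S_{t-s})\,dt.
\]
If $Y'\subset Y$ is a subcomplex with a weight function $w'$, then
\begin{equation}\label{eq:stab}
|\Phi_q(Y,w)-\Phi_q(Y',w')|\leq\|\psi\|_\infty\Big(s\cdot\#(Y\setminus Y')+2\sum_{\square\subset Y'}|w(\square)-w'(\square)|\Big),
\end{equation}
where $\#$ counts cubes. Indeed, the relative chain complex is spanned by the cubes with $t\in[w(\square),w(\square)+s)$. Its Betti number is the number of its $q$-cubes minus the ranks of two submatrices of the boundary matrix. Adding or deleting one cube changes this expression by at most one.

A tower $(b,a)$ of degree $q$ contributes one dimension to $H_q(S_t,S_{t-s})$ for $b\leq t<b+\min(a,s)$. It contributes one dimension to $H_{q+1}(S_t,S_{t-s})$ for $b+\max(a,s)\leq t<b+a+s$. Both intervals have length $\min(a,s)$.

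\begin{lemma}\label{lem:block}
$\displaystyle n^{-(d+r-1)}\Phi_q(R(0,D_n),w)\longrightarrow\binom rq\int_{R(0,D)}\psi(\omega)\min(\lambda,\sigma)\,dx$.
\end{lemma}

\begin{proof}
Fix an integer $B$. Consider the blocks $\ell+[0,B]^r$, with $\ell\in(B+1)\Z^r$, which lie in the rectangle. They are disjoint, and their union misses $O(n^r/B)+O_B(n^{r-1})$ cubes. On the block with corner $\ell$ put
\[
\alpha_i=\hh(\ell+e_i)-\hh(\ell),\qquad\beta_i=\hh(D_n-\ell)-\hh(D_n-\ell-e_i),
\]
\[
w'(\ell+m,J)=w(\ell)+\sum_i(\alpha_i-\beta_i)m_i+\sum_{i\in J}\alpha_i.
\]
By Proposition \ref{prop:incr}, $|w-w'|=O_B(n^{d-1})$ on every block. Moreover, $|w-w'|=o(n^{d-1})$ uniformly when $\ell/n$ stays in a compact set disjoint from $\mathcal N'$. As $\mathcal N'$ is closed and has measure zero, the sum of $|w-w'|$ over all cubes of all blocks is $o(n^{d+r-1})$.

Up to a shift of levels, the filtered chain complex of a block with weight $w'$ is a tensor product of $r$ paths. In the $i$-th path each edge lies $\alpha_i$ above its left end and $\beta_i$ above its right end. Take as a basis a lowest endpoint of the path, the edges, and their boundaries. This splits the path into one unpaired vertex and $B$ pairs of length $\lambda_i=\min(\alpha_i,\beta_i)$.

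Consider a tensor product of $r$ such pairs $(\partial c_i,c_i)$, and assume that $\lambda_1$ is the smallest of the $\lambda_i$. Let $u$ run through the basis tensors of the last $r-1$ factors. The elements
\[
c_1\otimes u\qquad\text{and}\qquad\partial(c_1\otimes u)=\partial c_1\otimes u-c_1\otimes\partial u
\]
form a filtered basis, because the level of $c_1\otimes\partial u$ does not exceed that of $\partial c_1\otimes u$. So the product consists of $\binom{r-1}{q}$ pairs of length $\lambda_1$ in each degree $q$.

A block consists of $B^r$ such products and $O(B^{r-1})$ further basis elements. Since $\binom{r-1}{q}+\binom{r-1}{q-1}=\binom rq$, its value of $\Phi_q$ is
\[
B^r\binom rq\psi\big(w(\ell)/n^d\big)\min(\lambda_1,\dots,\lambda_r,s)+O(B^{r-1}s)+O_B(s/n).
\]
Summing over the blocks gives a Riemann sum, by Proposition \ref{prop:incr}. Now apply \eqref{eq:stab}, let $n\to\infty$, and then let $B\to\infty$.
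\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
Let $G_q=\sum\psi(b/n^d)\min(a,s)$, where the sum runs over the towers of degree $q$, and put $G_{-1}=0$. Since $\psi$ is Lipschitz, Lemma \ref{lem:long} gives
\[
\Phi_q-G_q-G_{q-1}=O(s)+O\Big(sn^{-d}\sum(a+s)\Big)=O(n^{d+r-2}).
\]
The first error term comes from the unpaired vertex. Lemma \ref{lem:block} and induction on $q$ now yield
\begin{equation}\label{eq:trunc}
\int\psi(b)\min(1,\sigma/a)\,d\mu_{q,n}(b,a)\longrightarrow\binom{r-1}{q}\int\psi(\omega)\min(\lambda,\sigma)\,dx.
\end{equation}

For $r=1$ we have $\vol(x)=cx^d$ for $x\geq 0$, so $\int\lambda\,dx=2\vol(D/2)$. This is also the limit of the total masses $n^{-d}(\hh(D_n)+m_w)$. Comparing with \eqref{eq:trunc} for $\psi=1$ and $\sigma>\sup\lambda$ shows that the measures are tight in this case too.

Finally, the test functions in \eqref{eq:trunc} determine a finite measure on $\R\times[0,\infty)$. Indeed, the second distributional derivative in $\sigma$ recovers the part on $a>0$, and the limit $\sigma\to0$ recovers the part on $a=0$. So every weak subsequential limit is the asserted one.
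\end{proof}

\section{Powers of ideals}\label{s:ex}

\subsection{Rees valuations and the homological dimension}

For an $\m$-primary ideal $I$ with Rees valuations $v_1,\dots,v_r$ put $\varepsilon(I)=\varepsilon(D)$, where $D=(v_i(I))_i$. Here $\vol(D)=e(I)/d!$.

\begin{cor}\label{cor:rees}
One has $\varepsilon(I)>0$, and
\[
\dim\SH_{\red,q}(\overline{I^n})\sim\binom{r-1}{q}\varepsilon(I)\,n^{d+r-1}\qquad(0\leq q\leq r-1).
\]
For $n\gg0$ the homological dimension of $\overline{I^n}$ is $r-1$, and the least number of valuations realizing $\overline{I^n}$ is $r$.
\end{cor}

\begin{proof}
The first part is Theorem \ref{th:asym}. By Theorem \ref{th:NS}, a realization by $r'$ valuations forces $\SH_q=0$ for all $q\geq r'$, and this vanishing also holds over $\Z$.
\end{proof}

High powers are needed here. The homological dimension of $I$ itself can be smaller than $r-1$ \cite[\S9.6]{NS}.

\subsection{Zariski's factorization}

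Let $\cO$ be regular of dimension two. An integrally closed $\m$-primary ideal factors uniquely as $I=\mathfrak p_1^{m_1}\cdots\mathfrak p_r^{m_r}$, with distinct simple complete ideals $\mathfrak p_i$. Each $\mathfrak p_i$ has one Rees valuation $v_i$, and these are the Rees valuations of $I$ \cite[Chapter 14]{SH}. Let $G=(v_i(\mathfrak p_j))$. This is the symmetric matrix of mixed multiplicities of the $\mathfrak p_i$.

\begin{cor}\label{cor:zar}
For $\sigma>0$, the number of towers of length greater than $\sigma n$ in $\SH_{\red,q}(I^n)$ is
\[
\binom{r-1}{q}\det G\,\prod_{i=1}^r\max(m_i-2\sigma,0)\cdot n^r+o(n^r).
\]
Also, $\varepsilon(I)=\det G\int_0^{\min_i m_i/2}\prod_i(m_i-2\sigma)\,d\sigma$. Thus the modules $\SH_0(I^n)$ determine $r$, the exponents $m_i$ and $\det G$. In particular, they decide whether $I$ is simple.
\end{cor}

\begin{proof}
For $y\in\Z^r_{\geq0}$ the ideal $\cF(Gy)=\prod\mathfrak p_i^{y_i}$ has multiplicity $y^TGy$. Hence $\vol(Gy)=y^TGy/2$, and $\Delta_i(Gy)=y_i$ for almost every $y\in\R^r_{>0}$.

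Let $E_i$ be the exceptional curve of $v_i$ on the blow-up of $I$, which is a normal surface. In Mumford's intersection theory, the cycle $\sum_iG_{ij}E_i$ of $\mathfrak p_j$ has intersection number $-\delta_{jl}$ with $E_l$. So $G^{-1}=-(E_i\cdot E_j)$. It follows that the value vector $(v_i(f))_i$ of every $f\neq0$ lies in $G\R^r_{\geq0}$, because the strict transform of $f$ meets each $E_i$ nonnegatively.

Suppose that $\Delta_i(x)>0$ for all $i$, and put $\ell=\lceil nx\rceil$ for large $n$. Then each $\cF(\ell+e_i)$ is a proper subspace of $\cF(\ell)$. As $k$ is infinite, $\ell$ is a value vector, and so $x\in G\R^r_{\geq0}$.

Therefore, almost everywhere, $\lambda(Gy)=\min_i\min(y_i,m_i-y_i)$ on the box $\prod[0,m_i]$, and $\lambda(Gy)=0$ outside it. The formulas now follow from Theorem \ref{th:asym}. For the first one, use the function equal to $1/a$ for $a>\sigma$ and to $0$ otherwise, whose discontinuities have limit measure zero.
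\end{proof}

\subsection{A transcendental leading coefficient}

\begin{theorem}\label{th:trans}
Let $I=(x,y,z)(x^2,y,z)\subset k[[x,y,z]]$. All powers of $I$ are integrally closed, and for $q=0,1$
\[
\lim_{n\to\infty}\frac{\dim\SH_{\red,q}(I^n)}{n^4}=\frac{10-2\sqrt2-3\sqrt2\,\log(1+\sqrt2)}{96}\approx0.0358.
\]
These dimensions do not eventually agree with a quasi-polynomial.
\end{theorem}

\begin{proof}
Let $v_1,v_2$ be the monomial valuations with weights $(1,1,1)$ and $(1,2,2)$. Take a monomial of degree $i$ in $x$ and $j$ in $y,z$, with $i+j\geq2n$ and $i+2j\geq3n$. If $j\geq n$, it lies in $\m^n(y,z)^n$. If $j<n$, it lies in $\m^nx^{2(n-j)}(y,z)^j$. Hence $I^n=\cF(nD)$ with $D=(2,3)$.

Write points of $\R^2$ as $(\alpha,\alpha+\beta)$. Since $v_1\leq v_2\leq2v_1$, one of $\Delta_1,\Delta_2$ vanishes unless $0\leq\beta\leq\alpha$. In that range, counting monomials gives
\[
\hh(\alpha,\alpha+\beta)=\binom{\alpha+2}{3}+\binom{\beta+2}{3}.
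\]
So $\Delta_1=(\alpha^2-\beta^2)/2$ and $\Delta_2=\beta^2/2$.

The set $\{\lambda>s^2/2\}$ is empty for $s\geq1/2$. For $0<s<1/2$ it is given by
\[
s<\beta<1-s,\qquad\sqrt{\beta^2+s^2}<\alpha<2-\sqrt{(1-\beta)^2+s^2}.
\]
The interval for $\alpha$ is nonempty, since the two square roots add up to at most $\sqrt2$. Using the symmetry $\beta\leftrightarrow1-\beta$ we obtain
\begin{align*}
\varepsilon(D)&=\int_0^{1/2}\!\int_s^{1-s}2\big(1-\sqrt{\beta^2+s^2}\big)\,s\,d\beta\,ds\\
&=\frac1{12}-\frac23\int_0^1\Big(\big(\beta^2+\min(\beta,1-\beta)^2\big)^{3/2}-\beta^3\Big)\,d\beta\\
&=\frac1{12}-\frac23\Big(\frac{\sqrt2}{32}+\frac7{32}+\frac{3\sqrt2}{64}\log(1+\sqrt2)-\frac14\Big).
\end{align*}
This is the stated number. It is transcendental by the Hermite--Lindemann theorem, whereas an integer-valued quasi-polynomial has rational coefficients.
\end{proof}

\section{The Structure Theorem for rational surface singularities}\label{s:rat}

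\subsection{The statement}

Let $\cO$ be a rational surface singularity, possibly smooth. Fix a resolution $\widetilde X$ with exceptional curves $E_v$ and canonical class $K$. Put $L=\bigoplus\Z E_v$ and $\chi(\ell)=-\ell\cdot(\ell+K)/2$. The valuations along the $E_v$ give $\cF(\ell)=H^0(\cO_{\widetilde X}(-\ell))$. A cycle $\ell$ is \emph{antinef} if $\ell\cdot E_v\leq0$ for all $v$.

We use the following facts of Artin and Lipman \cite{Ar,Li}. One has $\chi(E_v)=1$ and $\chi(Z)\geq1$ for all $Z>0$. For antinef $\ell$ one has $\hh(\ell)=\chi(\ell)$. Every integrally closed $\m$-primary ideal $I$ satisfies $I^n=\cF(nD)$ for all $n$, with an antinef cycle $D$ on some resolution.

On the lattice $\Lambda=L\oplus L$ define
\[
W(x,y)=\chi(x)+\chi(y).
\]

\begin{theorem}[Structure Theorem]\label{th:str}
Fix $q$ and $\F$. There are finitely many rational polyhedra $\Pi_j\subset(\Lambda\oplus L)\otimes\R$ and vectors $m_j\in\Lambda$ such that, for every $D\in L_{\geq0}$,
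\[
\SH_{\red,q}(\cF(D))\cong\bigoplus_j\ \bigoplus_{p\in\Lambda,\ (p,D)\in\Pi_j}\cT_{-2(W(p)-\hh(D))}\big(W(p+m_j)-W(p)\big).
\]
For each $D$ the sum is finite, and all lengths in it are positive.
\end{theorem}

A function on a set of lattice points is a \emph{piecewise quasi-polynomial} if its domain can be divided by finitely many rational polyhedra so that on each part it is polynomial on the cosets of a sublattice of finite index.

\begin{cor}\label{cor:qp}
The function $(D,s)\mapsto\dim U^s\SH_{\red,q}(\cF(D))$ is a piecewise quasi-polynomial on $L_{\geq0}\times\Z_{\geq0}$.

Let $I$ be an integrally closed $\m$-primary ideal with $r$ Rees valuations, and let $q<r$. For $n\gg0$, the dimension of $\SH_{\red,q}(I^n)$ is a quasi-polynomial of degree $r+1$ with constant leading coefficient $\binom{r-1}{q}\varepsilon(I)$. The minimal weight of $I^n$ is also eventually a quasi-polynomial.
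\end{cor}

\begin{proof}
The dimension is the number of triples $(j,p,u)$ with $(p,D)\in\Pi_j$, $u\in\Z$ and $s<u\leq W(p+m_j)-W(p)$. These conditions are linear. A counting function defined by linear conditions with finite fibres is a piecewise quasi-polynomial \cite{Wo}. The remaining assertions follow from Corollary \ref{cor:rees} and the Euler characteristic formula of Theorem \ref{th:NS}.
\end{proof}

\subsection{A quadratic model}

Give each cube of $\Lambda\otimes\R$ the largest value of $W$ at its vertices. For $\ell,\ell'\in L$ let $A(\ell,\ell')=\{x\geq\ell,\ y\geq\ell'\}$.

\begin{lemma}\label{lem:quad}
The sublevel complex of $A(\ell,\ell')$ at level $t$ is contractible if $t\geq\hh(\ell)+\hh(\ell')$, and empty otherwise.
\end{lemma}

\begin{proof}
Suppose that moving a lattice point of some facet of a box one step inwards never increases $W$. Then every sublevel complex deformation retracts onto its part in the smaller box. We apply this using the identity $\chi(x+E_v)=\chi(x)+1-x\cdot E_v$.

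If $\ell\cdot E_v>0$, then $x\cdot E_v>0$ for every $x\geq\ell$ with $x_v=\ell_v$. So we may replace $\ell$ by $\ell+E_v$, and this does not change $\hh(\ell)$. The process stays below any antinef cycle above $\ell$, so it ends. We may therefore assume that $\ell$, and likewise $\ell'$, is antinef.

The sublevel complex lies in $\{x\leq\ell+Z\}$ for some $Z\geq0$. If $Z>0$, then $Z\cdot(Z+K)<0$, so $(Z+K)\cdot E_v<0$ for some $E_v$ in the support of $Z$. By adjunction, $(Z-E_v)\cdot E_v\leq1$. On the facet $x_v=\ell_v+Z_v$ we get
\[
(x-E_v)\cdot E_v\leq(\ell+Z-E_v)\cdot E_v\leq1,
\]
that is, $\chi(x-E_v)\leq\chi(x)$. So we may replace $Z$ by $Z-E_v$. Repeating this in both factors reduces the box to the point $(\ell,\ell')$, whose weight is $\hh(\ell)+\hh(\ell')$.
\end{proof}

Let $P_D$ be the union of the cubes contained in $\{x+y\geq D\}$, and let $T_t$ be its sublevel complexes. Let $S_t\subset L\otimes\R$ be the sublevel complexes of the weight \eqref{eq:w}.

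\begin{prop}\label{prop:model}
There are isomorphisms $H_*(T_t)\cong H_*(S_{t-\hh(D)})$ which commute with $U$.
\end{prop}

\begin{proof}
Consider the finite complex
\[
Y_t=\bigcup_{(\ell,J)}\ (\ell,J)\times\big(T_t\cap A(\ell+e_J,D-\ell)\big).
\]
Over an interior point of $(\ell,J)$, the first projection has fibre $T_t\cap A(\ell+e_J,D-\ell)$. The quadrant here is contained in $P_D$. By Lemma \ref{lem:quad}, the first projection therefore has image $S_{t-\hh(D)}$ and contractible fibres.

Over $(x,y)\in T_t$, the second projection has as its fibre the box with corners $D-\lfloor y\rfloor$ and $\lfloor x\rfloor$. This box is nonempty, because $(\lfloor x\rfloor,\lfloor y\rfloor)$ is a vertex of $P_D$.

By the Vietoris--Begle theorem, both projections induce isomorphisms in homology. They commute with the inclusions in $t$.
\end{proof}

\subsection{The Locality Lemma}

Order the lattice points of $P_D$ by the value of $W$, breaking ties lexicographically, and denote this order by $\prec$. For a finite initial segment $\Theta$, let $T_\Theta$ be the union of the cubes whose vertices all lie in $\Theta$. In particular we have the complexes $T_{\prec p}$ and $T_{\preceq p}$.

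\begin{lemma}[Locality Lemma]\label{lem:loc}
There is a radius $\varrho$, independent of $D$, $p$ and $\Theta$, with the following property. Suppose that
\[
c\in C_{q+1}(T_{\preceq p})\qquad\text{and}\qquad\partial c\in C_q(T_\Theta).
\]
Then there is a chain $c'$ which satisfies the same two conditions, has the same coefficients as $c$ on the cubes containing $p$, and is supported within distance $\varrho$ of $p$.
\end{lemma}

\begin{proof}
Suppose that $(D_i,p_i,\Theta_i,c_i)$ is a counterexample for the radius $i$, for $i=1,2,\dots$. We pass to subsequences freely.

\smallskip\noindent\textbf{Step 1. Normalization.}
Translate $p_i$ to the origin. Then $P_{D_i}$ becomes the complex $P_i$ given by $x+y\geq-\xi_i$, for some $\xi_i\in L_{\geq0}$. We have
\[
W(p_i+m)-W(p_i)=\tau_i(m)+Q(m),
\]
where $Q$ is a fixed positive definite form and $\tau_i:\Lambda\to\frac12\Z$ is linear. Let $-\theta_i$ be the value of $\tau_i+Q$ at the first lattice point of $P_i$ outside $\Theta_i$. Extend $\tau_i$ to $\widetilde\Lambda=\Lambda\oplus\Z$ by $\tau_i(m,j)=\tau_i(m)+j\theta_i$, and put $Q(m,j)=Q(m)$.

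Place the $(q+1)$-cubes in the layer $j=0$ and the $q$-cubes in the layer $j=1$, and call all of them \emph{cells}. Then $z_i=(c_i,\partial c_i)$ is a combination of cells whose vertices satisfy $\tau_i+Q\leq0$. Conversely, a cell of $P_i$ whose vertices satisfy $\tau_i+Q<0$ lies in $T_{\prec p_i}$ or in $T_{\Theta_i}$, according to its layer.

\smallskip\noindent\textbf{Step 2. Passing to the limit.}
We may assume that each coordinate of $\xi_i$ is constant or tends to infinity. Let $P_\infty\supset P_i$ be defined by the inequalities which belong to the constant coordinates. Each cube of $P_\infty$ lies in $P_i$ for large $i$.

By a diagonal argument we may also assume that, for every $u\in\widetilde\Lambda$, the sequence $\tau_i(u)$ is eventually constant or tends to $\pm\infty$. The vectors of the first kind form a subgroup $V$. It is finitely generated, so we may assume that $\sigma_i=\tau_i-\tau_1$ vanishes on $V$ for all $i$. Call a nonzero class of $\widetilde\Lambda/V$ \emph{positive} or \emph{negative} according to the limit of $\sigma_i$ on it. This orders $\widetilde\Lambda/V$ totally. The \emph{top class} of a cell is the largest class of its vertices.

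On the two layers, the function $\varphi=\tau_1+Q$ has finite sublevel sets. Choose $C\geq0$ with $\varphi\geq-C$ there. Every vertex occurring in $z_i$ satisfies
\begin{equation}\label{eq:C}
\sigma_i\leq-\varphi\leq C.
\end{equation}

\smallskip\noindent\textbf{Step 3. A universal Gr\"obner basis.}
The lattice points of $P_\infty$ form a translate of a finitely generated monoid $M\subset\Lambda$. A cube lies in $P_\infty$ exactly when its smallest vertex does. So the cells of $P_\infty$ span a free $\F[M]$-module $\mathcal C$ of finite rank, and the pairs $(c,\partial c)$ form a submodule $\mathcal Z$.

Let $\sigma$ be a real linear form on $\widetilde\Lambda$. The \emph{height} of a cell is the maximum of $\sigma$ on its vertices. The height of $z\in\mathcal C$ is the largest height of its cells, and $\ini_\sigma z$ is the part of $z$ of that height. We claim that there is a finite set $\mathcal G\subset\mathcal Z$ with the following property.
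\begin{itemize}
\item[$(*)$] For every $\sigma$ and every nonzero $z\in\mathcal Z$, the element $\ini_\sigma z$ is a linear combination of elements $\ini_\sigma g$, where each $g$ is an $M$-translate of an element of $\mathcal G$ and has the same height as $z$.
\end{itemize}

Every ideal of a polynomial ring has a finite subset whose initial forms generate the initial ideal for every real weight vector. One obtains it by dehomogenizing a universal Gr\"obner basis of the homogenized ideal \cite[Chapter 1]{St}. Make $\F[M]\oplus\mathcal C$ into a ring with $\mathcal C^2=0$, so that $\mathcal Z$ is an ideal. Present this ring as a quotient of a polynomial ring, sending the variables to generators of $M$ and to basis cells. Every $\sigma$ gives weights on the variables for which the presentation is graded. Let $\mathcal G$ be the image of the above finite subset of the preimage of $\mathcal Z$. The image of an initial form is either zero or the initial form of the image. Lifting $z$ cell by cell now gives $(*)$.

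From now on let $i$ be large. Then two vertices of one cell, or two vertices occurring in one element of $\mathcal G$, are either congruent modulo $V$, or the one with the larger class has a $\sigma_i$-value larger by more than $C$. Hence, for every translate $g$ of an element of $\mathcal G$, the cells of $\ini_{\sigma_i}g$ have a common top class. All other cells of $g$ have a smaller top class, and their height is smaller by more than $C$.

\smallskip\noindent\textbf{Step 4. Division.}
Let $z_i^0$ be the part of $z_i$ formed by the cells of top class $0$. By \eqref{eq:C}, each of these cells has a vertex with $\varphi\leq0$. So they belong to a finite set $\mathcal A$ of cells of top class $0$, independent of $i$. Let $\mathcal Y\subset\mathcal Z$ be the space of elements each of whose cells either lies in $\mathcal A$ or has negative top class. We claim that $z_i^0$ is the $\mathcal A$-part of an element of $\mathcal Y$.

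We may assume that $z_i^0\neq0$. Apply $(*)$ with $\sigma=\sigma_i$ to cancel the initial form of $z_i$, and repeat this as long as the height is positive. By \eqref{eq:C} the height is at most $C$. So each step removes the cells of the current height, and otherwise changes only cells of negative height.

After finitely many steps, the initial form is the part of $z_i$ of height zero. Express it by $(*)$, and keep only those translates $g$ whose initial form has top class $0$. The resulting combination consists of $z_i^0$ and of cells with negative top class. This proves the claim.

\smallskip\noindent\textbf{Step 5. Conclusion.}
Since $\mathcal A$ is finite, $\mathcal Y$ has a finite-dimensional subspace $\mathcal Y_0$ with the same $\mathcal A$-parts. Choose $(c_i',\partial c_i')\in\mathcal Y_0$ with $\mathcal A$-part $z_i^0$.

Only finitely many cells occur in $\mathcal Y_0$. For large $i$ they lie in $P_i$, within distance $i$ of the origin, and those with negative top class satisfy $\tau_i+Q=\sigma_i+\varphi<0$ at all vertices. By Step 1, the chain $c_i'$ therefore satisfies the two conditions of the lemma.

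A cube of $c_i$ containing the origin has top class $0$, since a positive top class would give it a height greater than $C$. A cube with negative top class does not contain the origin. So $c_i'$ and $c_i$ agree on the cubes containing the origin, which is a contradiction.
\end{proof}

\subsection{The proof of the Structure Theorem}

By Proposition \ref{prop:model} it suffices to find the towers of $(P_D,W)$ and to lower their levels by $\hh(D)$. Apply the normal form of subsection \ref{ss:tow} to the filtration of $T_t$, for $t\gg0$, by the complexes $T_{\preceq p}$. This filtration refines the filtration by $W$. A pair $(\partial c,c)$ whose members enter at the lattice points $p'\preceq p$ gives the tower $(W(p'),W(p)-W(p'))$.

Let $N(p,\Theta)$ be the dimension of the image of
\[
\{c\in C_{q+1}(T_{\preceq p}):\partial c\in C_q(T_\Theta)\}\longrightarrow C_{q+1}(T_{\preceq p})/C_{q+1}(T_{\prec p}).
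\]
In the normal form, it counts the basis elements which enter at $p$ and have their boundary in $T_\Theta$. Hence the number of pairs of degree $q$ entering at $(p',p)$ is
\begin{equation}\label{eq:mult}
N(p,\{\preceq p'\})-N(p,\{\prec p'\}).
\end{equation}

By Lemma \ref{lem:loc}, both terms can be computed with chains in the ball of radius $\varrho$ about $p$. In particular, \eqref{eq:mult} vanishes if $|p-p'|>\varrho$. For each of the finitely many remaining vectors $p-p'$, the number \eqref{eq:mult} depends only on two data: which points $p+u$ with $|u|\leq\varrho$ lie in $P_D$, and how these points are ordered.

The differences $W(p+u)-W(p+u')$ are affine functions of $p$, and the lexicographic order is invariant under translation. So both data are determined by finitely many linear inequalities in $(p',D)$. Thus, for fixed $m=p-p'$, the lattice points $(p',D)$ can be divided by finitely many rational polyhedra on which \eqref{eq:mult} is constant. Add the linear condition $W(p'+m)-W(p')\geq1$, and list each polyhedron as many times as \eqref{eq:mult} prescribes. This gives the pairs $(\Pi_j,m_j)$. The sum is finite because $\SH_{\red,q}(\cF(D))$ is finite-dimensional. \qed

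\section{A deformation with constant $Z_{K,min}^2$}\label{s:def}

\subsection{The comparison with topological lattice homology}

Let $(X,o)$ be a complex Gorenstein normal surface singularity whose link is a rational homology sphere. Fix a good resolution with anticanonical cycle $Z_K$. The topological lattice homology is defined on the effective cycles by the weight $\chi(\ell)=-\ell\cdot(\ell-Z_K)/2$, extended to cubes by the maximum over the vertices. Denote its sublevel complexes by $S^{top}_j$.

The conductor ideal is $\cF(Z_K)$, and the analytic weight is
\[
w_{an}(\ell)=\hh(\ell)+\hh(Z_K-\ell)-p_g.
\]
We use three known facts; see \cite{AN}, \cite[Example 11.9.29]{NBook} and \cite[\S\S8.2, 8.3, 11.5]{NS}.
\begin{enumerate}
\item[(i)] $w_{an}(\ell)\leq\chi(\ell)$ for all $\ell\geq0$.
\item[(ii)] Along an edge of the lattice, at most one of $\hh(\ell)$ and $\hh(Z_K-\ell)$ changes.
\item[(iii)] If $(X,o)$ is weighted homogeneous, then $\mathbb H_{top,*}\cong\SH_*(\cF(Z_K))$.
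\end{enumerate}

\subsection{The counterexample}

Put
\[
f_t=x^4(x-ty)^3+y^{11},\qquad X_t=\{z^2=f_t\},\qquad I_t=(x(x-ty))+(x,y)^3\subset\C\{x,y\}.
\]

\begin{theorem}\label{th:def}
For every $t$, the link of $(X_t,0)$ is a rational homology sphere, $Z_{K,min}^2=-12$, and $\min\chi=-1$. The complex $S^{top}_{-1}$ has three connected components for $t=0$, and at least four for $t\neq0$. Hence \cite[Conjecture 11.3.39]{NBook} is false.
\end{theorem}

\begin{proof}
\textbf{The resolution.}
We use the canonical resolution of a double cover \cite[III.7]{BHPV}. Blow up the origin, where $f_t$ has multiplicity $7$. In the chart $x=uy$, the branch curve of the normalized cover is
\[
y\big(u^4(u-t)^3+y^4\big)=0.
\]
For $t\neq0$ it has an ordinary point of multiplicity $5$ at $u=0$ and a point of multiplicity $4$ at $u=t$. After blowing up these two points, the branch curve has only nodes. For $t=0$ it has a point of multiplicity $5$. Blowing it up gives a point of type $uv(u^3+v^4)$, again of multiplicity $5$. One more blow-up leaves a node and a point of type $D_8$.

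In both cases we obtain a threefold blow-up $Y$ of the plane and a double cover $X'\to Y$ with only rational double points. Let $\cE_0,\cE_1,\cE_2$ be the total transforms of the three exceptional curves, in the above order. A centre of multiplicity $m$ contributes $1-\lfloor m/2\rfloor$ times its exceptional divisor to the canonical class. So $-K_{X'}$ is the pullback of
\[
D=2\cE_0+\cE_1+\cE_2.
\]
This is the antinef cycle of the complete ideal $I_t$. Hence $K_{X'}$ is nef, the minimal resolution of $X'$ is that of $X_t$, and $Z_{K,min}^2=2D^2=-12$. Since $f_t$ vanishes along $2D$, the conductor ideal is $I_t+(z)$, and $p_g=5$.

The link of $X_0$ is the Brieskorn homology sphere $\Sigma(2,7,11)$. For $t\neq0$, the first two exceptional curves of $Y$ lie in the branch locus, so their preimages are smooth rational curves. The third meets the branch curve in two points, with multiplicities $1$ and $3$, so its preimage is a rational cuspidal curve. The three preimages form a tree. Resolving the $A_1$ points keeps the exceptional set simply connected. So this link is a rational homology sphere as well.

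\smallskip\noindent\textbf{The special fibre.}
The ideal $I_0$ is $\{v\geq6\}$ for the monomial valuation with $v(x)=3$ and $v(y)=2$. The values $\hh(0),\dots,\hh(6)$ are $0,1,1,2,3,4,5$. By \eqref{eq:w}, the vertices have weights $0,0,-1,-1,-1,0,0$, and the edges have weights $1,0,0,0,0,1$. By (iii), $\min\chi=-1$ and $S^{top}_{-1}$ has three components.

\smallskip\noindent\textbf{The general fibre.}
Let $t\neq0$ and put $x'=x-ty$. The quotient by the conductor is
\[
A=\C[x,x']/(x^3,xx',x'^3).
\]
Let $J,J'$ be ideals of $A$ with $JJ'=0$. If one of them is $A$, then the other is $0$, and their colengths add up to $5$. Otherwise their linear parts annihilate each other. No nonzero linear form annihilates both $x$ and $x'$, so the dimensions of the linear parts add up to at most $2$. The colengths then add up to at least $4$.

Apply this to the images of $\cF(\ell)$ and $\cF(Z_K-\ell)$. Together with (i) it gives $\chi\geq w_{an}\geq-1$. Thus $w_{an}=-1$ at every vertex of $S^{top}_{-1}$. By (ii), the ideal $\cF(\ell)$ is constant on each component of $S^{top}_{-1}$.

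Choose the good resolution so that it dominates $X'$. For $\epsilon_1,\epsilon_2\in\{0,1\}$ let $\ell$ be the pullback of $B=\cE_0+\epsilon_1\cE_1+\epsilon_2\cE_2$. Then
\[
\chi(\ell)=-B\cdot(B-D)=1\cdot(1-2)+\epsilon_1(\epsilon_1-1)+\epsilon_2(\epsilon_2-1)=-1.
\]
On $Y$, the exceptional parts of the divisors of $x$ and $x'$ are $\cE_0+\cE_1$ and $\cE_0+\cE_2$. So $x\in\cF(\ell)$ exactly when $\epsilon_2=0$, and $x'\in\cF(\ell)$ exactly when $\epsilon_1=0$. The four cycles give four different ideals, and therefore lie in four different components.
\end{proof}

\begin{remark}
All the ideals $I_t$ have the Hilbert--Samuel function $3n^2+2n$. But $I_0$ is simple, while $I_t=(x,y^2)(x-ty,y^2)$ for $t\neq0$. By Corollary \ref{cor:zar}, the dimension of $\SH_{\red,0}(I_t^n)$ is asymptotic to $3n^2/2$ for $t=0$ and to $n^3/2$ for $t\neq0$.
\end{remark}

\section{Further questions}\label{s:q}

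\subsection{Non-rational surfaces and torsion}

The Asymptotic Theorem covers every normal surface singularity. The Structure Theorem is proved only for rational ones, because Lemma \ref{lem:quad} needs rationality. Both theorems concern coefficients in a field, and the radius in the Locality Lemma may a priori depend on that field.

\begin{question}
For which non-rational normal surface singularities is $\dim\SH_{\red,q}(\overline{I^n})$ eventually a quasi-polynomial for every $\m$-primary ideal $I$?
\end{question}

\begin{question}
For a fixed ideal $I$ on a rational surface singularity, do only finitely many primes occur in the torsion of the integral lattice homology of the powers $I^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN} \'Agoston, T. and N\'emethi, A.: Analytic lattice cohomology of surface singularities, arXiv:2108.12294 (2021).

\bibitem{Ar} Artin, M.: On isolated rational singularities of surfaces, \emph{Amer. J. Math.} {\bf 88} (1966), 129--136.

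\bibitem{Ba} Barannikov, S.A.: The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} {\bf 21} (1994), 93--115.

\bibitem{BHPV} Barth, W., Hulek, K., Peters, C. and Van de Ven, A.: \emph{Compact Complex Surfaces}, second edition, Springer (2004).

\bibitem{CEHM} Cohen-Steiner, D., Edelsbrunner, H., Harer, J. and Mileyko, Y.: Lipschitz functions have $L_p$-stable persistence, \emph{Found. Comput. Math.} {\bf 10} (2010), 127--139.

\bibitem{CHR} Cutkosky, S.D., Herzog, J. and Reguera, A.: Poincar\'e series of resolutions of surface singularities, \emph{Trans. Amer. Math. Soc.} {\bf 356} (2004), 1833--1874.

\bibitem{CSS} Cutkosky, S.D., Sarkar, P. and Srinivasan, H.: Mixed multiplicities of filtrations, \emph{Trans. Amer. Math. Soc.} {\bf 372} (2019), 6183--6211.

\bibitem{He} Hemmecke, R.: Test sets for integer programs with $\Z$-convex objective, preprint (2003).

\bibitem{HST} Hiraoka, Y., Shirai, T. and Trinh, K.D.: Limit theorems for persistence diagrams, \emph{Ann. Appl. Probab.} {\bf 28} (2018), 2740--2780.

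\bibitem{KK} Kaveh, K. and Khovanskii, A.G.: Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, \emph{Ann. of Math.} {\bf 176} (2012), 925--978.

\bibitem{Ko} Kodiyalam, V.: Homological invariants of powers of an ideal, \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 757--764.

\bibitem{La} Laufer, H.B.: On rational singularities, \emph{Amer. J. Math.} {\bf 94} (1972), 597--608.

\bibitem{LM} Lazarsfeld, R. and Musta\c{t}\u{a}, M.: Convex bodies associated to linear series, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 42} (2009), 783--835.

\bibitem{Li} Lipman, J.: Rational singularities, with applications to algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES} {\bf 36} (1969), 195--279.

\bibitem{Nlat} N\'emethi, A.: Lattice cohomology of normal surface singularities, \emph{Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

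\bibitem{NBook} N\'emethi, A.: \emph{Normal Surface Singularities}, Ergeb. Math. Grenzgeb. (3) {\bf 74}, Springer (2022).

\bibitem{NS} N\'emethi, A. and Schefler, G.: Lattice homology of integrally closed submodules and Artin algebras, arXiv:2603.26189 (2026).

\bibitem{St} Sturmfels, B.: \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series {\bf 8}, Amer. Math. Soc. (1996).

\bibitem{SH} Swanson, I. and Huneke, C.: \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series {\bf 336}, Cambridge University Press (2006).

\bibitem{Wo} Woods, K.: Presburger arithmetic, rational generating functions, and quasi-polynomials, \emph{J. Symb. Log.} {\bf 80} (2015), 433--449.

\bibitem{Ze} Zemke, I.: The equivalence of lattice and Heegaard Floer homology, \emph{Duke Math. J.} {\bf 174} (2025), 857--910.

\end{thebibliography}
\end{document}
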